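\documentclass[twoside,11pt]{article}

\usepackage{amsmath,amssymb,amsthm,amsfonts}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\rmi}{{\rm i}}
\newcommand{\rmre}{{\rm Re}\,}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CP}{\mathcal{P}}
\newcommand{\CS}{\mathcal{S}}
\newcommand{\SB}{\mathsf{B}}
\newcommand{\SL}{\mathsf{L}}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\newcommand{\si}{\sigma}
\newcommand{\om}{\omega}
\newcommand{\eps}{\epsilon}
\newcommand{\nm}[1]{\|#1\|_\mu}
\newcommand{\jump}[1]{[\![#1]\!]}

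\begin{document}

\title{\bf Hypocoercivity of Linear Kinetic Equations from a Single Cross Term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Duan's decay theorems for the relaxation,
Fokker-Planck and linearized Boltzmann equations, in the whole space,
on the torus, and with a confining force. No fluid-type moment system
and no Korn inequality is used. Without force, the velocity gradient
followed by the projection onto the collision invariants is a
compensating function, and its coercivity is the identity
$[\partial_\xi,\xi]=1$. With force, one commutator computation serves
all three models. For the Boltzmann equation it leaves finitely many
Hermite modes, which solve a stable system of ordinary differential
equations.
\end{abstract}

{\small {\it Keywords:} Hypocoercivity; compensating function;
linearized Boltzmann equation; confining potential}

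\tableofcontents

\section{Introduction}

\noindent{\it 1.1 Problems}. We are concerned with the long-time
behavior of solutions $u=u(t,x,\xi)$ to
\begin{equation}\label{eq}
  \pa_t u+Tu=\SL u,\qquad T=\xi\cdot\na_x-\na_xV\cdot\na_\xi ,
\end{equation}
where $x\in\Omega=\R^d$ or $\T^d$, $\xi\in\R^d$, and $V=V(x)$ is a
smooth potential. The collision operator $\SL$ acts on $\xi$ alone. It
is self-adjoint and non-positive, and it does not damp its kernel, so
any decay has to come from its interplay with $T$. Duan \cite{D}
proved two theorems on the decay of $e^{t\SB}$, $\SB=\SL-T$, for three
standard choices of $\SL$. Our purpose is to give a simpler proof of
both.

\bigskip

\noindent{\it 1.2 Literature}. For the Boltzmann equation without
force, decay rates were first found by spectral analysis \cite{U}.
Energy proofs recover the missing dissipation from a system of moment
equations, as in Kawashima's compensating function \cite{Ka} and Guo's
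macroscopic equations \cite{Guo}. The proof in \cite{D} is of this
kind: temperature, momentum and density are estimated in turn, with a
hierarchy of small constants. Compensating functions can also be
obtained by linear algebra from the Shizuta-Kawashima condition
\cite{SK}, see \cite[Appendix C]{ABN}, or by matrix computations in
the Hermite basis \cite{AAC}. The recent comparison principle of
\cite{RG} transfers a known rate from the torus to the whole space.

A second line of work uses the cross term $(\na_xu,\na_\xi u)$. It goes
back to H\'erau-Nier \cite{HN}, Mouhot-Neumann \cite{MN} and Villani
\cite{Vi}, and it naturally gives estimates in $H^1$. The $L^2$ methods
of H\'erau \cite{H} and Dolbeault-Mouhot-Schmeiser \cite{DMS}, and
their version without confinement \cite{BDMMS}, are short. They are
designed for a single conservation law and do not cover the Boltzmann
operator.

With a confining force and all the collision invariants, \cite{D}
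relies on a weighted Korn inequality proved by contradiction. Duan-Li
\cite{DL} treat other potentials by compactness. Carrapatoso et al.\
\cite{CDHMMS} give two constructive proofs in $L^2$ for general
potentials. One uses macroscopic equations and Korn inequalities; the
other uses a triple cascade of commutators and requires $\SL$ to be
bounded. See also \cite{HJL} for anharmonic potentials.

\bigskip

\noindent{\it 1.3 Notations}. Put
$M=(2\pi)^{-d/2}e^{-|\xi|^2/2}$ and $\CM=e^{-V}M$. Let $\|\cdot\|$ be
the norm of $L^2(\Omega\times\R^d)$, let $Z_q=L^2_\xi(L^q_x)$, and set
\[
 \|u\|_{\CH^1}^2=\|u\|^2+\|(\na_x+\tfrac12\na_xV)u\|^2
 +\|(\na_\xi+\tfrac12\xi)u\|^2 .
\]
The proofs are written for $g=\CM^{-1/2}u$. We use
$\langle\cdot,\cdot\rangle$ and $|\cdot|_M$ for the inner product and
norm of the complex space $L^2(Md\xi)$. We use $(\cdot,\cdot)$ and
$\nm{\cdot}$ for those of $L^2(\mu)$, where $d\mu=\CM\,dxd\xi$. With
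$\na=(\na_x,\na_\xi)$ and $H^1=H^1(\mu)$, one has
\[
 \|u\|=\nm{g},\qquad
 \|u\|_{\CH^1}^2=\|g\|_{H^1}^2=\nm{g}^2+\nm{\na g}^2 .
\]
The positive constants $C$ and $\la$ may change from line to line.

\bigskip

\noindent{\it 1.4 Models}. Write $\SL(M^{1/2}g)=M^{1/2}Lg$. Let $P$ be
the orthogonal projection onto $\ker L$ in $L^2(Md\xi)$, and put
\[
 g^\perp=g-Pg,\qquad D(f,g)=-\langle Lf,g\rangle,\qquad D(g)=D(g,g).
\]
Each model comes with a weight $w=w(\xi)$.

\medskip
\noindent\underline{Model 1} (relaxation). $Lg=\langle g,1\rangle-g$
and $w=1$. The kernel consists of the constants.

\medskip
\noindent\underline{Model 2} (Fokker-Planck).
$Lg=\Delta_\xi g-\xi\cdot\na_\xi g$ and $w=1+|\xi|^2$. The kernel
consists of the constants, and $D(g)=|\na_\xi g|_M^2$.

\medskip
\noindent\underline{Model 3} (Boltzmann, hard spheres, $d\ge2$).
Here $w=1+|\xi|$ and
\[
 Lg=\iint_{\R^d\times S^{d-1}}|(\xi-\xi_*)\cdot\om|\,M(\xi_*)\,
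 \jump{g}\,d\om d\xi_* ,
\]
where $\jump{g}=g(\xi')+g(\xi_*')-g(\xi)-g(\xi_*)$,
$\xi'=\xi-((\xi-\xi_*)\cdot\om)\om$ and $\xi_*'=\xi+\xi_*-\xi'$. The
kernel is spanned by $1,\xi_1,\dots,\xi_d,|\xi|^2$, and
\begin{equation}\label{dirichlet}
 D(g)=\frac14\iiint|(\xi-\xi_*)\cdot\om|\,M(\xi)M(\xi_*)\,
 |\jump{g}|^2\,d\om d\xi_*d\xi\le C|w^{1/2}g|_M^2 .
\end{equation}

\medskip
As in \cite{D}, we start from the classical coercivity estimate
\begin{equation}\label{coerc}
 D(g)\ge\la|w^{1/2}g^\perp|_M^2 ;
\end{equation}
see \cite{CIP,Mo} for Model 3. The equation for $g$ is
$\pa_tg=Bg$, where $B$ is the closure of $L-T$ on $C_c^\infty$ in
$L^2(\mu)$. The operator $T$ is skew-symmetric, and $B$ generates a
contraction semigroup. For Model 2 and any smooth $V$, this is
\cite[Proposition 5.5]{HeN}. In Models 1 and 3, $L$ is a bounded
perturbation of multiplication by a smooth function $-\nu(\xi)$ with
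$\nu$ comparable to $w$, and $-T-\nu$ is solved along characteristics.

The operator $P\na_\xi$ will appear throughout. Since
\begin{equation}\label{ibp}
 \langle\pa_{\xi_i}g,\psi\rangle
 =\langle g,\xi_i\psi-\pa_{\xi_i}\psi\rangle,\qquad\psi\in\ker L,
\end{equation}
it extends to a bounded operator on $L^2(Md\xi)$, whose adjoint takes
values in the polynomials of degree at most $3$. In Models 1 and 2,
\begin{equation}\label{Pgrad}
 P\na_\xi g=\langle g,\xi\rangle=\langle g^\perp,\xi\rangle .
\end{equation}

\bigskip

\noindent{\it 1.5 Main results}. The following are Theorems 1.1 and
1.2 of \cite{D}.

\begin{theorem}[no force]\label{thm.nf}
Let $V=0$ and let $\SL$ be given by Model 1, 2 or 3.

\smallskip
\noindent{\rm(i)} Let $\Omega=\R^d$, $1\le q\le2$, $\al'\le\al$,
$m=|\al-\al'|$ and $\si=\frac d2(\frac1q-\frac12)+\frac m2$. Let
$h(t,x,\cdot)\perp\ker\SL$ for all $t$ and $x$. Then, for $t\ge0$,
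\begin{equation}\label{nf1}
 \|\pa_x^\al e^{t\SB}u_0\|\le C(1+t)^{-\si}
 \big(\|\pa_x^{\al'}u_0\|_{Z_q}+\|\pa_x^\al u_0\|\big)
\end{equation}
and
\begin{multline}\label{nf2}
 \Big\|\pa_x^\al\int_0^te^{(t-s)\SB}h(s)\,ds\Big\|^2\\
 \le C\int_0^t(1+t-s)^{-2\si}
 \big(\|w^{-1/2}\pa_x^{\al'}h(s)\|_{Z_q}^2
 +\|w^{-1/2}\pa_x^\al h(s)\|^2\big)ds .
\end{multline}

\noindent{\rm(ii)} Let $\Omega=\T^d$ and
$\iint\psi u_0\,dxd\xi=0$ for all $\psi\in\ker\SL$. Then
$\|e^{t\SB}u_0\|\le Ce^{-\la t}\|u_0\|$ for $t\ge0$.
\end{theorem}

\begin{theorem}[confining force]\label{thm.f}
Let $\Omega=\R^d$. In Models 1 and 3, let
$V=\frac{|x|^2}2+\frac d2\ln(2\pi)$. In Model 2, let $V$ be any smooth
function with $\int e^{-V}dx=1$ and
\begin{gather}
 \tfrac14|\na_xV|^2-\tfrac12\Delta_xV\to\infty
 \quad\text{as }|x|\to\infty,\label{V1}\\
 |\na_x^2V|^2\le\de|\na_xV|^2+C_\de
 \quad\text{for every }\de>0.\label{V2}
\end{gather}
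Let $\CS$ be the space of constants in Models 1 and 2, and let
\[
 \CS={\rm span}\{1,\ x_i,\ \xi_i,\ x\cdot\xi,\ x_i\xi_j-x_j\xi_i,\
 |x|^2,\ |\xi|^2\}
\]
in Model 3. If $u_0\in\CH^1$ and
$\iint\phi\,\CM^{1/2}u_0\,dxd\xi=0$ for all $\phi\in\CS$, then
\[
 \|e^{t\SB}u_0\|_{\CH^1}\le Ce^{-\la t}\|u_0\|_{\CH^1},\qquad t\ge0.
\]
\end{theorem}

We have corrected two signs in the statements of \cite{D}: the exponent
in \eqref{nf2}, and the constant normalizing the harmonic potential.
Model 3 has to be read with $d\ge2$, because $L=0$ when $d=1$. For this
model Theorem \ref{thm.f} is stated in \cite{D} for $d\ge3$; our proof
includes $d=2$.

\bigskip

\noindent{\it 1.6 Strategy of proof}. The only cross term is
$(\na_xg,\na_\xi g)$, and we never split $Pg$ into density, momentum and
temperature.

\begin{itemize}
\item[\underline{Step 1}.] When $V=0$, we insert $P$ into the cross
term. This makes it bounded in $L^2$ on each Fourier mode. On $\ker L$
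the commutator with $T$ is unchanged, because $\ker L$ is stable under
$\na_\xi$. Theorem \ref{thm.nf} follows with one small constant.

\item[\underline{Step 2}.] When $V$ is confining, we keep the whole
cross term. This controls $\na g$ up to the term $P\na_\xi g$, which by
\eqref{Pgrad} is already dissipated in Models 1 and 2.

\item[\underline{Step 3}.] In Model 3 the remaining term is of lower
order, so only finitely many Hermite modes matter. Their equation is a
linear system with a square-integrable source. A quarter turn of the
harmonic flow, which exchanges $x$ and $\xi$, shows that the system is
stable.
\end{itemize}

Step 2 is the computation of \cite{MN,Vi}, arranged to cover the three
models together. In particular, for Model 2 with force the argument is
in essence Villani's. The simplification lies in Steps 1 and 3, which
we have not found in the literature. They replace the moment systems,
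the Korn inequality and the commutator cascade. Step 3 uses that $V$ is
harmonic, as assumed in \cite{D}, and does not reach the general
potentials of \cite{CDHMMS}.

\section{Case of no force}

In this section we prove Theorem \ref{thm.nf} for the three models at
once.

\bigskip

\noindent{\it 2.1 Estimate on one Fourier mode}. For $k\in\R^d$, put
$T_k=\rmi k\cdot\xi$ and $\rho(k)=|k|^2/(1+|k|^2)$.

\begin{lemma}\label{lem.mode}
Let $g=g(t,\xi)$ solve $\pa_tg+T_kg=Lg+f$, where $f(t)\perp\ker L$.
Then, with constants independent of $k$,
\[
 |g(t)|_M^2\le Ce^{-\la\rho(k)t}|g(0)|_M^2
 +C\int_0^te^{-\la\rho(k)(t-s)}|w^{-1/2}f(s)|_M^2\,ds .
\]
\end{lemma}

\begin{proof}
By density we may assume that $g$ is a strong solution. Put
$F=|w^{-1/2}f|_M$. Since $\langle f,g\rangle=\langle f,g^\perp\rangle$,
\eqref{coerc} gives
\begin{equation}\label{en}
 \frac d{dt}|g|_M^2\le-D(g)+CF^2 .
\end{equation}
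Define
\[
 J=P\,(\rmi k\cdot\na_\xi).
\]
By \eqref{ibp}, $J$ and $J^*$ have norm $O(|k|)$ and take values in the
polynomials of degree at most $3$, a space on which all norms are
equivalent. Hence $T_kJ$ and $JT_k=-(T_kJ^*)^*$ are bounded, with norm
$O(|k|^2)$. For the same reason, and by the Cauchy-Schwarz inequality
for $D$,
\[
 |\langle Lg+f,(J+J^*)g\rangle|\le C|k|\,(D(g)^{1/2}+F)\,|g|_M .
\]
If $\psi\in\ker L$, then also $k\cdot\na_\xi\psi\in\ker L$. So $P$ may
be dropped from both terms of the following commutator:
\begin{equation}\label{key}
 \langle[T_k,J]\psi,\psi\rangle
 =\langle[\rmi k\cdot\xi,\rmi k\cdot\na_\xi]\psi,\psi\rangle
 =|k|^2|\psi|_M^2 .
\end{equation}
Taking $\psi=Pg$, we get
$\rmre\langle[T_k,J]g,g\rangle\ge|k|^2|g|_M^2-C|k|^2|g^\perp|_M|g|_M$.
Therefore, by \eqref{coerc} and Young's inequality,
\begin{align}
 \frac d{dt}\rmre\langle Jg,g\rangle
 &=\rmre\langle[T_k,J]g,g\rangle+\rmre\langle Lg+f,(J+J^*)g\rangle
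 \nonumber\\
 &\ge\tfrac12|k|^2|g|_M^2-C(1+|k|^2)(D(g)+F^2).\label{cross}
\end{align}
For a small $\kappa>0$ independent of $k$, the functional
\[
 E=|g|_M^2-\frac{\kappa}{1+|k|^2}\,\rmre\langle Jg,g\rangle
\]
lies between $\frac12|g|_M^2$ and $2|g|_M^2$. By \eqref{en} and
\eqref{cross}, it satisfies
$E'\le-\frac\kappa4\rho(k)E+CF^2$. Gronwall's inequality ends the
proof.
\end{proof}

\begin{remark}
In Model 3, write $Pg=a+b\cdot\xi+c(|\xi|^2-d)$ and expand
$-\rmre\langle Jg,g\rangle/(1+|k|^2)$ by \eqref{ibp}. The result is the
real part of the three-term functional of \cite[Lemma 4.1]{D}, with
weights $\kappa_1=\frac12$, $\kappa_2=1$ in place of
$\kappa_2\ll\kappa_1\ll1$. With these weights the couplings between
$a$, $b$ and $c$ cancel exactly, which is what \eqref{key} expresses.
\end{remark}

\noindent{\it 2.2 Case when $\Omega=\R^d$}. We follow the usual
frequency splitting. For $v=v(x,\xi)$, with Fourier transform $\hat v$
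in $x$, we claim that
\begin{equation}\label{split}
 \iint e^{-\la\rho(k)t}|\widehat{\pa_x^\al v}|^2\,dkd\xi
 \le C(1+t)^{-2\si}\big(\|\pa_x^{\al'}v\|_{Z_q}^2+\|\pa_x^\al v\|^2\big).
\end{equation}
The region $|k|\ge1$ contributes at most
$Ce^{-\la t/2}\|\pa_x^\al v\|^2$. On $|k|\le1$ we have
$\rho(k)\ge|k|^2/2$ and $|k^\al|\le|k|^m|k^{\al'}|$. Let $1/r=2/q-1$.
For fixed $\xi$, the H\"older and Hausdorff-Young inequalities bound
the $k$-integral over this region by
\[
 C\big\||k|^{2m}e^{-\la|k|^2t/2}\big\|_{L^r(|k|\le1)}
 \|\pa_x^{\al'}v\|_{L^q_x}^2
 \le C(1+t)^{-m-\frac d{2r}}\|\pa_x^{\al'}v\|_{L^q_x}^2 .
\]
Since $m+\frac d{2r}=2\si$, integration in $\xi$ gives \eqref{split}.

Now apply Lemma \ref{lem.mode} to $g=M^{-1/2}\hat u$ and
$f=M^{-1/2}\hat h$, where $\pa_tu=\SB u+h$. Multiply by $|k^\al|^2$ and
integrate in $k$. When $h=0$, \eqref{split} with $v=u_0$ gives
\eqref{nf1}. When $u_0=0$, \eqref{split} with $v=w^{-1/2}h(s)$ gives
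\eqref{nf2}.

\bigskip

\noindent{\it 2.3 Case when $\Omega=\T^d$}. For $k\in\Z^d\setminus\{0\}$
we have $\rho(k)\ge\frac12$, so Lemma \ref{lem.mode} gives a uniform
exponential rate. The mode $k=0$ solves $\pa_tg=Lg$ and is orthogonal to
$\ker L$ by assumption, so it decays exponentially by \eqref{coerc}.
Summing over $k$ completes the proof of Theorem \ref{thm.nf}.\qed

\section{Case of confining force}

In this section we prove Theorem \ref{thm.f}. Let $g(t)=e^{tB}g_0$ be
real-valued, and let $\CD$ denote $D$ integrated against $e^{-V}dx$.
By \eqref{coerc},
\begin{equation}\label{L2}
 \nm{g(t)}^2+\la\int_0^t\nm{g^\perp}^2ds\le\nm{g_0}^2 .
\end{equation}
The assumption on $u_0$ means that $g_0\perp\CS$. Since $L\CS=\{0\}$
and $T\CS\subset\CS$, it follows that $g(t)\perp\CS$ for all $t$.

It is enough to prove that, for $g_0\in H^1\cap\CS^\perp$ and $t\ge0$,
\begin{equation}\label{goal}
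 \|g(t)\|_{H^1}^2+\int_0^t\nm{\na g}^2ds\le C\|g_0\|_{H^1}^2 .
\end{equation}
Indeed, we can then argue as Datko \cite{Da}. Apply \eqref{goal} from
time $s$ to time $t$, integrate in $s$, and use the Poincar\'e
inequality \eqref{poin} and \eqref{goal} once more:
\[
 t\|g(t)\|_{H^1}^2\le C\int_0^t\|g(s)\|_{H^1}^2ds\le C\|g_0\|_{H^1}^2 .
\]
Thus the semigroup is bounded on $H^1\cap\CS^\perp$ and has norm at most
$\frac12$ at some time. Iteration gives exponential decay.

\bigskip

\noindent{\it 3.1 Estimate on the gradient}. We first commute $\na_\xi$
with $L$.

\begin{lemma}\label{lem.comm}
In all three models, for $f,g\in C_c^\infty(\R^d_\xi)$,
\[
 |\langle[\pa_{\xi_i},L]g,f\rangle|\le CD(g)^{1/2}|w^{1/2}f|_M .
\]
\end{lemma}

\begin{proof}
The commutator equals $-\langle g^\perp,\xi_i\rangle$ in Model 1 and
$-\pa_{\xi_i}g$ in Model 2, so these cases are clear. In Model 3, take
$z=\xi-\xi_*$ as the variable of integration. The four velocities in
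$\jump{g}$ are then translates of $\xi$ by vectors depending only on
$(z,\om)$. The commutator therefore comes from differentiating
$M(\xi-z)$ alone:
\[
 [\pa_{\xi_i},L]g=-\iint|(\xi-\xi_*)\cdot\om|\,\xi_{*i}\,M(\xi_*)\,
 \jump{g}\,d\om d\xi_* .
\]
Now use the Cauchy-Schwarz inequality, \eqref{dirichlet}, and the bound
$\int|\xi-\xi_*||\xi_*|^2M(\xi_*)\,d\xi_*\le Cw(\xi)$.
\end{proof}

\begin{lemma}\label{lem.grad}
In all three models, for every $g_0\in H^1$ and $t\ge0$,
\begin{equation}\label{grad}
 \|g(t)\|_{H^1}^2+\int_0^t\nm{\na g}^2ds
 \le C\|g_0\|_{H^1}^2+C\int_0^t\nm{P\na_\xi g}^2ds .
\end{equation}
\end{lemma}

\begin{proof}
Write $g_x=\na_xg$ and $g_\xi=\na_\xi g$. For $0<\eps\le\frac12$ and
$A\ge1$, the quadratic form
\[
 \CE(g)=A\nm{g}^2+\nm{g_x}^2+\nm{g_\xi}^2+\eps(g_x,g_\xi)
\]
is equivalent to $\|g\|_{H^1}^2$. Its derivative along the flow is
$2\CE(Bg,g)$, where $\CE(\cdot,\cdot)$ is the associated symmetric
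bilinear form. We show that, for suitable $\eps$ and $A$,
\begin{equation}\label{static}
 2\CE(Bg,g)\le-\tfrac\eps2\nm{\na g}^2+\nm{Pg_\xi}^2,
 \qquad g\in C_c^\infty(\R^{2d}).
\end{equation}
Integration in time then gives \eqref{grad}; the approximation that
justifies this for $H^1$ data is written out in Section 4.2.

Put $R=(\na_x^2V-I)g_\xi$ and $K=[\na_\xi,L]g$. Then
\[
 \na_xBg=Bg_x+g_\xi+R,\qquad \na_\xi Bg=Bg_\xi-g_x+K .
\]
Since $T$ is skew-symmetric, this yields
\begin{align*}
 2\CE(Bg,g)={}&-2A\CD(g)\\
 &-2\CD(g_x)-2\CD(g_\xi)-2\eps\CD(g_x,g_\xi)
   -\eps\nm{g_x}^2+\eps\nm{g_\xi}^2\\
 &+(R,2g_x+\eps g_\xi)+(K,\eps g_x+2g_\xi).
\end{align*}
Let $Z=\CD(g_x)+\CD(g_\xi)+\nm{\na g}^2$. We have
\[
 2|\CD(g_x,g_\xi)|\le\CD(g_x)+\CD(g_\xi),\qquad
 \nm{g_\xi}^2\le\nm{Pg_\xi}^2+C\CD(g_\xi).
\]
So we can fix $\eps$ so small that the second line is at most
$-\eps Z+\nm{Pg_\xi}^2$.

By \eqref{coerc}, $\nm{w^{1/2}\na g}^2\le CZ$. Hence, by Lemma
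\ref{lem.comm}, the third line is at most
$C(\nm{R}+\CD(g)^{1/2})Z^{1/2}$. In Models 1 and 3, $R=0$. In Model 2,
\eqref{hess} gives, for every $\de>0$,
\[
 \nm{R}\le\de\nm{\na_xg_\xi}+C_\de\nm{g_\xi}
 =\de\,\CD(g_x)^{1/2}+C_\de\CD(g)^{1/2}.
\]
With $\de$ small, the third line is therefore at most
$\frac\eps2Z+C\CD(g)$. Taking $A$ large proves \eqref{static}.
\end{proof}

\noindent{\it 3.2 Relaxation and Fokker-Planck equations}. By
\eqref{Pgrad} and \eqref{L2}, the last term of \eqref{grad} is at most
$C\nm{g_0}^2$. This proves \eqref{goal}, and hence Theorem \ref{thm.f},
for Models 1 and 2.

\bigskip

\noindent{\it 3.3 Boltzmann equation}. Now $\mu$ is the standard
Gaussian measure on $\R^{2d}$ and $T=\xi\cdot\na_x-x\cdot\na_\xi$. Let
$\CP_n$ be the space of polynomials in $(x,\xi)$ of total degree at most
$n$, and let $\Pi_n$ be the orthogonal projection onto it.

\begin{lemma}\label{lem.low}
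If $n\ge2$ and $g_0\perp\CS$, then
$\int_0^\infty\nm{\Pi_ng}^2dt\le C_n\nm{g_0}^2$.
\end{lemma}

\begin{proof}
Both $T$ and $P$ preserve $\CP_n$. For $P$ this holds because $\ker L$
has the orthogonal basis $1,\xi_i,|\xi|^2-d$, each element of which is
orthogonal to all polynomials of lower degree. Both operators also
preserve $\CS$. As $T$ is skew-symmetric and $P$ is symmetric, they
commute with $\Pi_n$ and preserve $\CF=\CP_n\cap\CS^\perp$. Testing the
equation against polynomials, we find that $y=\Pi_ng\in\CF$ solves
\begin{equation}\label{ode}
 y'+(T+I-P)y=r,
\end{equation}
where $r\in\CF$ is defined by $(r,\phi)=(g^\perp,L\phi+\phi)$ for
$\phi\in\CP_n$. In particular $\nm{r}\le C_n\nm{g^\perp}$.

We claim that every eigenvalue $\zeta$ of $T+I-P$ on $\CF$ has positive
real part. Let $\phi\ne0$ be a complex eigenvector. Then
$\rmre\zeta\,\nm{\phi}^2=\nm{\phi^\perp}^2$. So if $\rmre\zeta\le0$, we
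must have
\[
 \phi=a(x)+b(x)\cdot\xi+c(x)|\xi|^2,\qquad T\phi=\zeta\phi .
\]
The terms cubic in $\xi$ in the second equation show that $c$ is
constant. Next, $e^{\theta T}$ is composition with the rotation
$(x,\xi)\mapsto(x\cos\theta+\xi\sin\theta,\ \xi\cos\theta-x\sin\theta)$.
At $\theta=\pi/2$ this gives
\[
 \phi(\xi,-x)=e^{\pi\zeta/2}\phi(x,\xi).
\]
Hence $\phi-c|\xi|^2-ce^{-\pi\zeta/2}|x|^2$ is affine in $x$ for fixed
$\xi$, as well as affine in $\xi$ for fixed $x$. It is thus the sum of
an affine function and a term $x\cdot N\xi$, with $N$ a constant matrix.
The terms quadratic in $\xi$ in $T\phi=\zeta\phi$ give
$\xi\cdot N\xi=\zeta c|\xi|^2$, so $N-\zeta cI$ is antisymmetric.
Therefore $\phi$ belongs to the complex span of $\CS$. This contradicts
$\phi\perp\CS$ and proves the claim.

Since $\CF$ is finite-dimensional, $e^{-t(T+I-P)}$ decays exponentially
on it. Duhamel's formula for \eqref{ode}, Young's convolution
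inequality and \eqref{L2} now give
\[
 \int_0^\infty\nm{y}^2dt
 \le C_n\nm{g_0}^2+C_n\int_0^\infty\nm{g^\perp}^2dt\le C_n\nm{g_0}^2 .
 \qedhere
\]
\end{proof}

Hermite polynomials of degree $j$ are eigenfunctions of $\na^*\na$ with
eigenvalue $j$. Since $P\na_\xi$ is bounded, it follows that
\[
 \nm{P\na_\xi g}^2\le C\nm{g}^2
 \le C\nm{\Pi_ng}^2+\frac C{n+1}\nm{\na g}^2,
\]
with $C$ independent of $n$. Insert this into \eqref{grad}, both sides
of which are finite by \eqref{L2}. Fix $n$ so large that the gradient
term is absorbed on the left. Lemma \ref{lem.low} then gives
\eqref{goal}, and the proof of Theorem \ref{thm.f} is complete.\qed

\begin{remark}
The proofs of both theorems apply unchanged to hard potentials and
Maxwell molecules with Grad's cutoff, with $w=(1+|\xi|)^\gamma$,
$0\le\gamma\le1$. The facts listed in Section 1.4 remain true, and
Lemma \ref{lem.comm} uses only that the kernel depends on
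$(\xi-\xi_*,\om)$ and is at most $C|\xi-\xi_*|^\gamma$.
\end{remark}

\section{Appendix: weighted inequalities and approximation}

We include two standard points for completeness. Throughout, $V$
satisfies the assumptions of Model 2 in Theorem \ref{thm.f}, which
the harmonic potential also does.

\bigskip

\noindent{\it 4.1 Weighted inequalities}.

\begin{lemma}
For $f\in H^1$ and $\de>0$,
\begin{gather}
 \nm{|\na_x^2V|f}\le\de\nm{\na_xf}+C_\de\nm{f},\qquad
 \nm{|\xi|f}\le C\|f\|_{H^1},\label{hess}\\
 \nm{f}\le C\nm{\na f}\quad\text{if }(f,1)=0.\label{poin}
\end{gather}
\end{lemma}

\begin{proof}
For $f\in C_c^\infty$ and $v=\CM^{1/2}f$, integration by parts gives
\begin{align*}
 \nm{\na_xf}^2&=\iint|\na_xv|^2
 +\big(\tfrac14|\na_xV|^2-\tfrac12\Delta_xV\big)v^2\,dxd\xi,\\
 \nm{\na_\xi f}^2&=\iint|\na_\xi v|^2
 +\big(\tfrac14|\xi|^2-\tfrac d2\big)v^2\,dxd\xi .
\end{align*}
By \eqref{V2}, the first weight is at least $\frac18|\na_xV|^2-C$. So
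$\nm{|\na_xV|f}^2\le8\nm{\na_xf}^2+C\nm{f}^2$. Using \eqref{V2} again,
together with the second identity and the density of $C_c^\infty$ in
$H^1$, we obtain \eqref{hess}. By \eqref{V1}, the sum of the two weights
tends to infinity with $|(x,\xi)|$. Rellich's theorem then shows that
$H^1$ embeds compactly in $L^2(\mu)$. This implies \eqref{poin}, since
only constants have zero gradient.
\end{proof}

\noindent{\it 4.2 From \eqref{static} to \eqref{grad}}. We regularize
the functional by a resolvent, a device familiar from commutator
theorems such as \cite{FL}. By \eqref{dirichlet} and \eqref{hess}, the
form
\[
 \beta(f,\varphi)=-\CD(f,\varphi)-(\na_xf,\na_\xi\varphi)
 +(\na_\xi f,\na_x\varphi)
\]
is bounded on $H^1\times H^1$. It satisfies
$\beta(\varphi,\varphi)\le0$, and it equals $(Bf,\varphi)$ when
$f\in C_c^\infty$.

Let $\Lambda\ge1$ be the self-adjoint operator on $L^2(\mu)$ associated
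with the form $\CE$ on $H^1$. Conjugation by $\CM^{1/2}$ and a linear
change of variables turn $\Lambda$ into $-\Delta+W$ with $W$ smooth and
real. If such an operator is bounded below on $C_c^\infty$, then all
its powers are essentially self-adjoint there \cite{Ch,Kato}. Thus
$C_c^\infty$ is a core for $\Lambda^2$, and \eqref{static} extends by
continuity to
\[
 2\beta(f,\Lambda f)\le-\tfrac\eps2\nm{\na f}^2+\nm{P\na_\xi f}^2,
 \qquad f\in{\rm Dom}(\Lambda^2).
\]
For $\eta>0$, put $g_\eta=(1+\eta\Lambda)^{-1}g$ and
$\Lambda_\eta=\Lambda(1+\eta\Lambda)^{-1}$. If $g\in C_c^\infty$, then
$g_\eta\in{\rm Dom}(\Lambda^2)$ and $g=g_\eta+\eta\Lambda g_\eta$, so
\begin{align*}
 2(Bg,\Lambda_\eta g)
 &=2\beta(g_\eta,\Lambda g_\eta)
 +2\eta\,\beta(\Lambda g_\eta,\Lambda g_\eta)\\
 &\le-\tfrac\eps2\nm{\na g_\eta}^2+\nm{P\na_\xi g_\eta}^2 .
\end{align*}
The maps $g\mapsto\Lambda_\eta g$ and $g\mapsto\na g_\eta$ are bounded
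on $L^2(\mu)$, so the resulting inequality extends to
$g\in{\rm Dom}(B)$. We integrate it along the semigroup, first for
$g_0\in{\rm Dom}(B)$ and then by density for all $g_0$:
\[
 (\Lambda_\eta g(t),g(t))+\frac\eps2\int_0^t\nm{\na g_\eta}^2ds
 \le(\Lambda_\eta g_0,g_0)+\int_0^t\nm{P\na_\xi g_\eta}^2ds .
\]
As $\eta\to0$, $(\Lambda_\eta g,g)$ increases to $\CE(g)$, understood as
$+\infty$ outside $H^1$. Also $g_\eta\to g$ in $L^2(\mu)$, with
$\nm{g_\eta}\le\nm{g}$. Dominated convergence on the right, and lower
semicontinuity with Fatou's lemma on the left, give \eqref{grad}.

\end{document}
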